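# A short classification-free proof of the Spiga–Verret bound on vertex-stabilisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiga and Verret bounded the order of the vertex-stabiliser in a connected vertex- and edge-transitive graph with local group $C_p\times C_p$ or $C_p\wr C_2$. Their proof uses the Classification of Finite Simple Groups and computer calculations. We give a short, self-contained proof of their theorem using only elementary group theory.

## 1. Introduction

All groups and graphs are finite, graphs are simple, and $p$ is a prime. Let $\mathcal L_{p,2}=C_p\wr C_2$, acting naturally on $2p$ points. Let $\mathcal L_{p,1}=C_p\times C_p$ be its base group, which has two orbits of size $p$.

For $r\ge3$ and $1\le s\le r-2$, the Praeger–Xu graph $\mathrm{PX}(p,r,s)$ of [7] is defined as follows. Take disjoint sets $F_i$ ($i\in\mathbb Z_r$) of size $p$. The vertices are the elements of the $r$ products $F_{i+1}\times\dots\times F_{i+s}$. For each $(z_0,\dots,z_s)\in F_i\times\dots\times F_{i+s}$, an edge joins $(z_0,\dots,z_{s-1})$ to $(z_1,\dots,z_s)$. This graph has $rp^s$ vertices and valency $2p$.

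We prove the main theorem of Spiga and Verret [9, Theorem 1.3].

**Theorem 1.** *There is a number $c(p)$ with the following property. Let $\Gamma$ be a connected graph, let $G\le\operatorname{Aut}(\Gamma)$ be transitive on vertices and on edges, and suppose that $G_v$ induces $\mathcal L_{p,\chi}$ on the neighbourhood $\Gamma(v)$, where $\chi\in\{1,2\}$. Then one of the following holds:*

1. *$\Gamma\cong \mathrm{PX}(p,r,s)$ for some $r\ge3$ and $1\le s\le r-2$;*
2. *$|V(\Gamma)|\ge 2p\,\dfrac{|G_v|}{\chi}\log_p\dfrac{|G_v|}{\chi}$;*
3. *$|V(\Gamma)|\le c(p)$.*

### Previous work

The case $p=\chi=2$ is due to Potočnik, Spiga and Verret [5], who also showed that (2) is sharp in that case. The proofs in [5] and [9] use induction on normal quotients. They reduce to groups with a unique, non-abelian, minimal normal subgroup, which are then treated family by family using the Classification and a computer.

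The classification-free bounds of Potočnik and Verret [6] and Verret [11] are much weaker. For $p=\chi=2$, the bound recorded in [5] as obtainable by such methods is $|G_v|\le 2|V(\Gamma)|^3$. Recent work of Barbieri, Sabatini and Spiga [1] gives another route to a linear bound for the closely related cubic graphs, and it also depends on the Classification. I know of no earlier classification-free proof of Theorem 1, even for $p=2$.

### What is new

The normal quotient induction and the analysis of simple groups are both replaced by one inequality.

**Theorem 2.** *Let $H=\langle P,a\rangle$ be a finite group, where $P$ is a subgroup of order $p^t$ and $|P:P\cap P^a|=p$. If $H$ has no nontrivial normal $p$-subgroup, then*
$$|H|\ \ge\ |P|^2\,(1+1/p)^{t/(4p^2+1)}.$$

Theorem 1 follows by considering the normal closure $E$ of a subgroup of index $\chi$ in $G_v$. If $E$ is abelian, we write down an isomorphism with a Praeger–Xu graph. If $E$ is a non-abelian $p$-group, its Frattini quotient gives (2). If $E$ is not a $p$-group, Theorem 2 gives (2) or (3).

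No result from the cited papers is assumed. The deepest tools are the three subgroups lemma and the basic properties of the Frattini subgroup of a $p$-group. Our value of $c(p)$ is explicit, though larger than the one given in the supplementary result [9, Proposition 2.5]. We do not reprove the lists of small exceptional pairs in [5, 9].

Section 2 follows a classical method of Tutte [10] and Sims [8], developed by Glauberman [4], Currano [2] and Djoković [3]. I claim no novelty for its statements, but include proofs. The Frattini argument in Section 4 shortens an idea from [9, Theorem 6.2].

**Notation.** We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For a group $K$, we write $K'$ for the derived subgroup, $O_p(K)$ for the largest normal $p$-subgroup, and $O^p(K)$ for the subgroup generated by the elements of order prime to $p$. The quotient $K/O^p(K)$ is a $p$-group. If $K\trianglelefteq L$ and $L/K$ is a $p$-group, then $O^p(K)=O^p(L)$.

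## 2. A sequence of generators

Throughout this section we assume:

> **(A)** $H=\langle P,a\rangle$, $|P|=p^t$, $|P:P\cap P^a|=p$, and $P$ contains no nontrivial normal subgroup of $H$.

**Lemma 3.** *There are elements $x_i$ ($i\in\mathbb Z$) such that $x_i^a=x_{i+1}$, $P=\langle x_1,\dots,x_t\rangle$, and $|\langle x_1,\dots,x_k\rangle|=p^k$ for $1\le k\le t$.*

*Proof.* Put $D_i=P\cap P^{a^{-1}}\cap\dots\cap P^{a^{-i}}$, so that $D_{i+1}=D_i\cap D_i^{a^{-1}}$. We have $|D_i:D_{i+1}|\le p$, because $D_{i+1}$ is the intersection of $D_i$ with a subgroup of index $p$ in $P^{a^{-i}}$. Let $n\ge1$ be least with $D_n=D_{n+1}$, and put $N=D_n$. Then $N^a=N$.

Choose $x_1\in D_{n-1}\setminus N$ and set $x_i=x_1^{a^{i-1}}$. For $1\le i<n$, the groups $D_i$ and $D_i^a$ are distinct subgroups of index $p$ in $D_{i-1}$, so they generate it. By induction, $D_{n-k}=\langle N,x_1,\dots,x_k\rangle$ for $1\le k\le n$.

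As $N$ has index $p$ in the $p$-group $D_{n-1}$, it is normalised by $x_1$. Hence $N$ is normal in $\langle N,x_1,a\rangle=H$. So $N=1$ and $n=t$. ∎

Write $X[i,k]=\langle x_i,\dots,x_k\rangle$, which is trivial if $k<i$. Let $E=\langle x_i: i\in\mathbb Z\rangle$. Then $E\trianglelefteq H$ and $H=E\langle a\rangle$.

For any integer $c$, the *shifted* sequence $(x_{c+i})_i$ has the properties in Lemma 3 for a conjugate of $P$. So does the *reflected* sequence $(x_{c-i})_i$, with $a^{-1}$ in place of $a$. We use these symmetries freely, together with three facts.

**(F1)** If $0\le k-i<t$, every element of $X[i,k]$ is uniquely of the form $x_i^{\lambda_i}\cdots x_k^{\lambda_k}$ with $0\le\lambda_l<p$. This follows from the orders in Lemma 3. We say that a nontrivial element *starts* at the least $l$ with $\lambda_l\ne0$ and *ends* at the greatest.

**(F2)** If $0<k-i\le t$, then $X[i+1,k-1]\trianglelefteq X[i,k]$, since it has index $p$ in both of the $p$-groups $X[i,k-1]$ and $X[i+1,k]$. If also $k-i<t$, the quotient has order $p^2$, so $X[i,k]'\le X[i+1,k-1]$.

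**(F3)** If $N\trianglelefteq H$, $k\ge0$ and $x_{k+1}\in X[1,k]N$, then $a$ normalises $X[1,k]N$, and therefore $E\le X[1,k]N$.

The next lemma says that either long runs of generators commute, or $P'$ lies far from both ends of $P$.

**Lemma 4.** *Suppose that $X[0,t]$ is non-abelian. Let $e\le t$ be the least positive integer with $[x_0,x_e]\ne1$, and put $f=t-e$ and $j=\lceil f/2\rceil$. Then $f<e$ and $P'\le X[1+j,\,t-j]$.*

*Proof.* We may assume $f\ge1$. Note that $x_i$ and $x_k$ commute whenever $|i-k|<e$. We work in the conjugate $Q=X[0,t-1]$ of $P$, and write
$$B_i=X[i,t-1],\qquad w_i=[x_i,x_{e+i}].$$

By (F2), $w_0\in X[1,e-1]$. Say $w_0$ starts at $u$. Then $x_{u+e}$ commutes with $x_{u+1},\dots,x_{e-1}$ but not with $x_u$, so it does not commute with $w_0$.

Suppose $u+e<t$. Then $[\langle x_0\rangle,\langle x_{u+e}\rangle]$ and $x_{u+e}$ both lie in $X[1,2e-1]$ by (F2), so $x_e$ centralises them. The three subgroups lemma gives $[w_0,x_{u+e}]=1$, a contradiction. Hence $f\le u<e$, and by reflection $w_0\in X[f,e-f]$.

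For $0\le i<f$, it follows that $w_i$ lies in $X[f,e-1]$, an elementary abelian central subgroup of $Q$. These $w_i$ start at different places, so they generate distinct subgroups of order $p$. Moreover $x_{e+i}$ centralises $B_{i+1}$, so
$$[x_i^\lambda g,\;x_{e+i}]=w_i^\lambda\qquad(0\le i<f,\ g\in B_{i+1}).\tag{2.1}$$

Let $b$ be largest with $Q'\le B_b$. By reflection, it suffices to prove $2b\ge f$. Suppose instead that $2b<f$. Shifting the inclusion $X[0,t-1-i]'\le X[b,t-1-i]$ gives
$$B_i'\le B_{b+i}\qquad(i\ge0).\tag{2.2}$$

Put $y=x_{e+b}$ and $z=y^{x_0}$. By (2.1), $[B_b,y]=\langle w_b\rangle$ and $C_{B_b}(y)=B_{b+1}$. Since $B_b\trianglelefteq Q$ and $w_b$ is central, conjugation by $x_0$ gives
$$z\in B_b,\qquad [B_b,z]=\langle w_b\rangle,\qquad C_{B_b}(z)=B_{b+1}^{\,x_0}.\tag{2.3}$$
Say $z$ starts at $i\ge b$. Each possibility leads to a contradiction.

* **$i\ge f$.** Then $z$ lies in the abelian group $B_f$. It also commutes with $x_{b+1},\dots,x_{f-1}$, since these commute with both $x_0$ and $y$. So $z$ centralises $B_{b+1}$, and (2.3) shows that $x_0$ normalises $B_{b+1}$. So does $B_1$, by (2.2). Thus $B_{b+1}\trianglelefteq Q$. The quotient is generated by the images of the commuting elements $x_0,\dots,x_b$, contrary to the maximality of $b$.

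* **$b<i<f$.** By (2.1), $[z,x_{e+i}]$ generates $\langle w_i\rangle\ne\langle w_b\rangle$, contrary to (2.3).

* **$i=b$.** Then $B_b=\langle z,B_{b+1}\rangle$, so (2.3) and (2.2) give $B_b'\le\langle w_b\rangle B_{b+1}'\le B_{2b+1}$. But $[x_0,x_{e+b}]=z^{-1}y$ starts at $b$, so its shift $[x_b,x_{e+2b}]$ starts at $2b$. This shift lies in $B_b'$ because $e+2b<t$, a contradiction. ∎

## 3. Proof of Theorem 2

The claimed bound increases with $t$. We may therefore enlarge $P$ and assume that it is maximal among the $p$-subgroups $L$ of $H$ with $|L:L\cap L^a|=p$. Since $O_p(H)=1$, hypothesis (A) holds, and we use the notation of Section 2.

**Step 1.** *If $k\ge t$ and $X[1,k]$ has a normal $p$-subgroup $U$ containing some $x_i$, then $|X[1,k+1]:X[1,k]|\ge p+1$.*

Put $K=X[1,k]$ and $L=X[1,k+1]$, and suppose $|L:K|\le p$. Each generator $x_l$ of $K$ has order $p$ and fixes one of the at most $p$ cosets of $K$ in $L$, so it fixes them all. Thus $K\trianglelefteq L$, and likewise $K^a\trianglelefteq L$. Both quotients are $p$-groups, so
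$$N:=O^p(K)=O^p(L)=O^p(K^a)=N^a.$$
Hence $N\trianglelefteq\langle K,a\rangle=H$, and
$$[U,N]\le U\cap N\le O_p(N)\le O_p(H)=1.$$

The normal subgroup $C_H(N)$ therefore contains some $x_i$, and so it contains $E$. Thus $N$ is central in $L$ and $L/N$ is a $p$-group, so $L$ is nilpotent. Being generated by $p$-elements, $L$ is a $p$-group.

Since $O_p(H)=1$, we have $L^a\ne L$. Hence
$$1<|L:L\cap L^a|\le|L:K^a|=|L:K|\le p.$$
So $|L:L\cap L^a|=p$ and $L>K\ge P$, contrary to the maximality of $P$. This proves Step 1.

Taking $k=t$ and $U=P$ gives $|X[0,t]|=|X[1,t+1]|>p^{t+1}$. Consequently
$$\text{neither }x_0\text{ nor }x_{t+1}\text{ normalises }X[1,t].\tag{3.1}$$
This property is preserved by shifts and reflections.

**Step 2.** *If $1\le k\le t$ and $y\in X[t+1,2t]$ ends at $t+k$, then $x_k^{\,y}\notin X[1,t]$.*

We use induction on $k$, simultaneously for all shifts and reflections of the sequence. Put
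$$R=X[k+1,t+k-1],\qquad S=X[k,t+k-1],\qquad L=X[k,t+k].$$
Then $x_k,y\in L$, and $R\trianglelefteq L$ by (F2). Suppose $x_k^{\,y}\in X[1,t]$, and write
$$x_k^{\,y}=zz'\qquad\text{with } z\in X[1,k-1],\ z'\in X[k,t].$$
Since $x_k^{\,y}$ and $z'$ lie in $L$, so does $z$.

If $z=1$, then $x_k^{\,y}\in S$, so $y$ normalises $\langle x_k,R\rangle=S$. As $y$ ends at $t+k$, we have $x_{t+k}\in\langle S,y\rangle$. Hence $x_{t+k}$ normalises $S$, contrary to a shift of (3.1). In particular, this settles the case $k=1$.

Otherwise $z$ starts at $k-l$ for some $l$ with $1\le l<k$. Apply the inductive hypothesis for $l$ to the element $z$ and the reflected sequence $(x_{t+k-i})_i$. It gives $x_{t+k-l}^{\,z}\notin S$. But $x_{t+k-l}\in R\le S$, and $z\in L$ normalises $R$. This contradiction proves Step 2.

**Step 3: two lower bounds for $|H|$.** By (3.1), Lemma 4 applies. Let $e,f,j$ be as in that lemma, and put $\theta=1+1/p$.

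The nontrivial group $U=X[j+1,t]$ lies in both $P$ and $P^{a^j}$. By Lemma 4 it contains both of their derived subgroups. So $U$ is normal in $K=\langle P,P^{a^j}\rangle=X[1,t+j]$, and repeated use of Step 1 gives $|K|\ge p^t(p+1)^j$.

A nontrivial element $y$ of $U^{a^t}=X[t+j+1,2t]$ ends at $t+k$ for some $k$ with $j<k\le t$. Then $x_k\in U$, while $x_k^{\,y}\notin U$ by Step 2. Thus $y\notin K$. So $K\cap U^{a^t}=1$, and
$$|H|\ge|K|\,|U|\ge p^t(p+1)^jp^{t-j}\ge p^{2t}\,\theta^{f/2}.\tag{3.2}$$

Next, $x_e$ is central in $X[1,k]$ for each of the $2e-t=t-2f$ integers $k$ with $t\le k\le 2e-1$. By Step 1 and Bernoulli's inequality $\theta^{p^2}\ge p+1$,
$$|H|\ge|X[1,2e]|\ge p^t(p+1)^{t-2f}=p^{2t}\theta^t(p+1)^{-2f}\ge p^{2t}\,\theta^{\,t-2p^2f}.\tag{3.3}$$

Finally, $4p^2\cdot(f/2)+(t-2p^2f)=t$. So at least one of the exponents of $\theta$ in (3.2) and (3.3) is at least $t/(4p^2+1)$. ∎

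## 4. Proof of Theorem 1

Let $P\trianglelefteq G_v$ be the preimage of $\mathcal L_{p,1}$, so that $|G_v:P|=\chi$. Choose $u$ and $w$ in different $P$-orbits on $\Gamma(v)$. The kernels of $P$ on these two orbits are $G_{uv}$ and $G_{vw}$, and each has index $p$ in $P$.

There is an element $a\in G$ with $(u,v)^a=(v,w)$. If $\chi=2$, this holds because $G$ is arc-transitive. If $\chi=1$, any element taking the edge $\{u,v\}$ to $\{v,w\}$ will do, since such an element cannot fix $v$. Now $G_{vw}=G_{uv}^{\,a}$, so $P\cap P^a=G_{vw}$, and this group is normal of index $p$ in both $P$ and $P^a$.

Put $H=\langle P,a\rangle$. The orbit $v^H$ contains $u^P\cup w^P=\Gamma(v)$, so $H$ is vertex-transitive by connectedness. The edges of $\Gamma$ are then exactly the pairs $\{v^h,v^{ah}\}$ with $h\in H$.

By transitivity, $P$ contains no nontrivial normal subgroup of $H$. The subgroup $O^p(P)=O^p(P\cap P^a)=O^p(P^a)$ is normalised by $P$ and by $a$, so it is trivial. Hence (A) holds, with $|P|=|G_v|/\chi=p^t$ and $t\ge2$. We use the notation of Section 2. Conclusion (2) now reads
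$$|V(\Gamma)|\ge 2t\,p^{t+1}.$$

### Case I: $E$ is not a $p$-group

Let $N=O_p(H)$. The $p$-group $PN$ does not contain $E$, so (F3) gives $x_{k+1}\notin X[1,k]N$ for $0\le k\le t$. Thus the image of $P$ in $H/N$ has order $p^t$. It also differs from its conjugate under $a$, and so meets that conjugate in a subgroup of index $p$.

Apply Theorem 2 to $H/N$. Since $|H_v|\le 2p^t$, we obtain
$$|V(\Gamma)|=\frac{|H|}{|H_v|}\ge\frac12\,p^t\,(1+1/p)^{t/(4p^2+1)}.$$
If (2) fails, then
$$(1+1/p)^{t/(4p^2+1)}<4pt.\tag{4.1}$$
Only finitely many positive integers $t$ satisfy (4.1). Let $T=T(p)$ be the largest. Then (3) holds with $c(p)=2Tp^{T+1}$.

### Case II: $E$ is a $p$-group

Let $\Phi$ be the Frattini subgroup of $E$, and use bars for images in the $\mathbb F_p$-vector space $\bar E=E/\Phi$. Let $m$ be least with $E=X[1,m]$, and put $r=|H:E|$. Since $E$ is a nontrivial normal subgroup of $H$, it is not contained in $P$, and so $m>t$. We make three observations.

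**(a) The vectors $\bar x_1,\dots,\bar x_m$ form a basis of $\bar E$.** Otherwise $x_{k+1}\in X[1,k]\Phi$ for some $k<m$. Then $E=X[1,k]\Phi$ by (F3), so $E=X[1,k]$, a contradiction. In particular, $P$ embeds in $\bar E$ and is abelian.

**(b) $r\ge m$.** Indeed $a^r\in E$, so $\bar x_{r+1}=\bar x_1$, and (a) applies.

**(c) $H_v=P$.** An element $h\in H_v\setminus P$ would interchange the two $P$-orbits on $\Gamma(v)$. It would therefore interchange their kernels $R=X[1,t-1]$ and $R^a=X[2,t]$. The group $H=E\langle a\rangle$ induces a cyclic group on $\bar E$, so
$$\bar R=\bar R^{\,ah}=\bar R^{\,ha}=\bar R^{\,a^2}.$$
This gives $\bar x_{t+1}\in\langle\bar x_1,\dots,\bar x_{t-1}\rangle$, contrary to (a).

By (c),
$$|V(\Gamma)|=|H:P|=r\,|E|/p^t.\tag{4.2}$$

**Suppose $E$ is non-abelian.** Then $\Phi\ne1$, so $|E|\ge p^{m+1}$. Since $P$ is abelian, $x_t$ commutes with $x_1,\dots,x_{2t-1}$. But $x_t$ is not central in $E$, for otherwise all its conjugates $x_i$ would be. Hence $m\ge2t$, and (b) and (4.2) give
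$$|V(\Gamma)|\ge m\,p^{m+1-t}\ge 2t\,p^{t+1}.$$
This is (2).

**Suppose $E$ is abelian.** Then $E$ is elementary abelian, and any $m$ consecutive $x_i$ form a basis of it. Put $s=m-t$. From $r\ge m>t\ge2$ we get $r\ge3$ and $1\le s\le r-2$. By (4.2), $|V(\Gamma)|=rp^s$.

The subgroup $M=X[2-s,t]$ has index $p$ in $E$. For $2-s\le i\le0$, the elements $x_i,\dots,x_{t+1}$ are linearly independent, so $X[i,t]\cap X[i,t]^a=X[i+1,t]$. By induction,
$$M\cap M^a\cap\dots\cap M^{a^{s-1}}=X[1,t]=H_v.\tag{4.3}$$

For $i\in\mathbb Z_r$, let $F_i$ be the set of the $p$ right cosets of $M$ contained in $Ea^i$. Construct $\mathrm{PX}(p,r,s)$ from these sets. By (4.3), the rule
$$v^h\longmapsto(Mh,\ Mah,\ \dots,\ Ma^{s-1}h)\qquad(h\in H)$$
is a well-defined injection from $V(\Gamma)$ to the vertex set of $\mathrm{PX}(p,r,s)$. It sends the edge $\{v^h,v^{ah}\}$ to the edge determined by $(Mh,Mah,\dots,Ma^sh)$. Both graphs have $rp^s$ vertices and valency $2p$, so the map is an isomorphism. This is (1). ∎
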